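\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,pifont,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\varepsilon}

\title{Pointwise aspects of singular patches in stratified flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Hmidi, Houamed and Zerguine on singular vortex patches for the 2d Boussinesq system without viscosity, with bounds that are uniform in the conductivity $\kappa\in[0,1]$. We follow a single particle and differentiate the solution in a direction that depends on time only. Such a derivative commutes with the Laplacian, and one linear estimate then controls both the gradient of the density and the co-normal regularity. The cases $\kappa=0$ and $\kappa>0$ are treated together. The proof also shows that the conductive result holds under the hypotheses of the inviscid one, and that the boundary of the patch loses no regularity.
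\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the Boussinesq description of a stratified fluid, the density acts on the motion only through buoyancy. For a planar fluid with no viscosity and with conductivity $\kappa\geqslant0$, the velocity $v$, the density $\rho$ and the pressure $\pi$ obey
\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v+\nabla\pi=\rho\,\vec e_2,\qquad \Div v=0,\vspace{1mm}\\
\partial_t\rho+v\cdot\nabla\rho-\kappa\Delta\rho=0,\vspace{1mm}\\
(v,\rho)|_{t=0}=(v_0,\rho_0).
\end{array}\right.\tag{B$_\kappa$}
\end{equation}
In terms of the vorticity $\omega\triangleq\partial_1v^2-\partial_2v^1$, the first line becomes
\[
\partial_t\omega+v\cdot\nabla\omega=\partial_1\rho,\qquad v=\nabla^\perp\Delta^{-1}\omega .
\]
We fix the additive constant in the Biot--Savart law by asking that $v\in L^\infty_tL^p$ for some finite $p$. The flow of $v$ is denoted by $\Psi$. We begin with the earlier results closest to our subject.

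\smallskip
\ding{202} {\it Patches for the Euler and Navier--Stokes equations.}
When $\rho$ is constant, a bounded and integrable vorticity generates a unique global solution, whose velocity is log-Lipschitz \cite{Yud}. Chemin \cite{Chemin} proved that a patch $\omega_0={\bf1}_{\Omega_0}$ with a $C^{1+s}$ boundary keeps this regularity. Other proofs are due to Bertozzi and Constantin \cite{BC} and to Serfati \cite{Serfati}; see also \cite{BK}. Chemin also allowed a closed singular set $\Sigma_0\subset\partial\Omega_0$. Put
\[
\delta(x)\triangleq\min\{1,d(x,\Sigma_0)\}.
\]
In this theory, saying that $\partial\Omega_0$ is {\it of class $C^{1+s}$ outside $\Sigma_0$} includes a quantitative requirement: there are $f_0\in C^{1+s}(\RR^2)$ and $c,\alpha>0$ such that
\begin{equation}\label{patch}
f_0=0\quad\hbox{and}\quad|\nabla f_0|\geqslant c\,\delta^{\alpha}\qquad\hbox{on }\partial\Omega_0 .
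\end{equation}
We keep this convention. It is the one of \cite{Chemin,HH}, and the proofs of Theorems 1.1 and 1.2 in \cite{HHZ} both start from it. For the Navier--Stokes equations, estimates uniform in the viscosity were obtained for smooth patches by Danchin \cite{Danchin} and Hmidi \cite{Hmidi05}. Singular patches were treated by Hmidi \cite{Hmidi06}, with an arbitrarily small loss of regularity.

\smallskip
\ding{203} {\it The conductive Boussinesq system.}
For fixed $\kappa>0$, solutions of \eqref{B} are global, both for smooth data \cite{Chae} and for data of Yudovich type \cite{DP}. The bounds degenerate as $\kappa\to0$. Meddour \cite{Meddour} obtained uniform local bounds for smooth patches.

\smallskip
\ding{204} {\it Singular patches in a stratified fluid.}
To bound $\omega$ one needs $\nabla\rho\in L^\infty$, but $\nabla\rho$ is stretched by $\nabla v$, which is unbounded near a corner. Hassainia and Hmidi \cite{HH} solved (B$_0$) for densities that are constant near $\Sigma_0$. Hmidi, Houamed and Zerguine \cite[Theorem 1.1]{HHZ} showed that it suffices to have $\rho_0\in C^{1+s}\cap W^{1,a}$ and $\nabla\rho_0=0$ on $\Sigma_0$. In \cite[Theorem 1.2]{HHZ} they obtained bounds uniform in $\kappa\in[0,1]$, and a boundary of class $C^{1+s'}$ for all $s'<s$. For this they assumed that $\rho_0\in C^{2+s}\cap W^{2,a}$ with $a\geqslant2$, and that $\nabla^2\rho_0$ also vanishes on $\Sigma_0$. Their proof, the only one we know of, has two long parts. One is the study of a transport-diffusion equation with a logarithmic potential, by De Giorgi--Nash estimates. The other is the control of the commutator $[\Delta,\partial_X]$ for a rough vector field $X$, by para-differential calculus and maximal smoothing effects.

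\medskip
\ding{70} {\bf Aims and main result.}
Our aim is a proof in which neither the potential nor the commutator appears. It gives the following statement, which contains both theorems of \cite{HHZ}. The general version is Theorem \ref{general}.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $a\in(1,\infty)$. Take $\omega_0={\bf1}_{\Omega_0}$, where $\Omega_0$ is a bounded Jordan domain and $\partial\Omega_0$ is of class $C^{1+s}$ outside a closed set $\Sigma_0\subset\partial\Omega_0$. Take $\rho_0\in C^{1+s}\cap W^{1,a}$ with $\nabla\rho_0=0$ on $\Sigma_0$. There are $T,C>0$ such that, for every $\kappa\in[0,1]$, the system \eqref{B} has a unique solution with
\[
\omega,\ \rho,\ \nabla\rho\in L^\infty\big([0,T];L^a\cap L^\infty\big),
\]
and these norms are at most $C$. With $\Sigma_t\triangleq\Psi(t,\Sigma_0)$, one has
\[
\|\nabla v(t)\|_{L^\infty(\{d(\cdot,\Sigma_t)\geqslant h\})}\leqslant C\log(1/h),\qquad t\in[0,T],\quad h\in(0,e^{-1}].
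\]
Away from $\Sigma_t$, the curve $\partial\Psi(t,\Omega_0)$ is locally of class $C^{1+s}$, uniformly in $t$ and $\kappa$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The authors of \cite{HHZ} expected the condition on $\nabla^2\rho_0$ to be unnecessary, and they left open the co-normal estimate in H\"older spaces for $\kappa>0$. Both points are settled here. No condition on the size of $\Sigma_0$ is needed.
\item No result of \cite{HHZ} is used. Besides textbook harmonic analysis, we quote the interior $L^p$ estimate for the heat equation with a bounded drift, and the existence of smooth solutions for fixed $\kappa>0$.
\end{enumerate}
\end{remark}

Here is the plan of the proof. Fix a trajectory $\gamma(t)=\Psi(t,x)$ and put $h=\delta(x)$. We assume that $|\nabla v|\lesssim\log(e/h)$ near $\gamma$, and we recover this bound with a better constant. For short times, every use of Gronwall's lemma then costs only a small power of $1/h$.

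\smallskip\noindent
\textcircled{\bf a} {\it Gradient of the density.} We estimate $\rho-\rho_0(x)$, whose equation has no potential, on a ball around $\gamma$ whose radius is the diffusion length $\ell$. Initially this function has size $\ell(h+\ell)^s$ there, and the factor $(h+\ell)^s$ pays for Gronwall's lemma. At scale $\ell$ the equation is uniformly parabolic, so that dividing by $\ell$ bounds $\nabla\rho(t,\gamma(t))$.

\smallskip\noindent
\textcircled{\bf b} {\it Co-normal regularity.} We transport one vector $\xi(t)$ along $\gamma$, instead of a vector field, and put $u=\xi\cdot\nabla v-\dot\xi$. This function vanishes on $\gamma$, and
\begin{equation}\label{comm}
[\Delta,\xi\cdot\nabla]=0,\qquad[\partial_t+v\cdot\nabla,\xi\cdot\nabla]=-u\cdot\nabla .
\end{equation}
Thus $(u,\xi\cdot\nabla\rho)$ solves the linearized Boussinesq system. The linear estimate used in \textcircled{\bf a} propagates its H\"older regularity at the single point $\gamma(t)$.

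\smallskip\noindent
\textcircled{\bf c} {\it Gradient of the velocity.} By \textcircled{\bf b}, the value of $\xi\cdot\nabla v$ at $\gamma$ is close to its mean on a ball of radius $h^N$, with $N$ large. This mean is $O(|\xi|\log(e/h))$ because $v$ is log-Lipschitz.

\smallskip
Several ingredients come from earlier work. The continuity argument with losses in powers of $h$ is Chemin's \cite[Chapter 9]{Chemin}, and the idea of paying for these losses with the flatness of $\rho_0$ is from \cite{HHZ}. Recovering $\nabla v$ from one directional derivative is a device of Serfati \cite{Serfati}, and Lemma \ref{dictionary} is a pointwise form of an equivalence found in \cite{BK}. The pointwise H\"older classes and Lemma \ref{CZ} go back to Calder\'on and Zygmund \cite{CZ}; see also \cite{Campanato}. Freezing a coefficient at a point is the usual method of Schauder theory, and removing a drift by a moving frame is familiar from \cite{CV}. What we add is the use of these tools on \eqref{comm}, one trajectory at a time.

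\medskip
\ding{70} {\bf Outline of the paper.}
Section \ref{tools} contains three linear lemmas. In Section \ref{proofs} we state the general theorem, deduce Theorem \ref{main} from it, and prove it. Appendix \ref{besov} is not needed for Theorem \ref{main}; it recovers the Besov formulation of \cite[Theorem 4.1]{HHZ}.

\section{Pointwise tools for the patch problem}\label{tools}
\subsection{Notation}
We fix $s\in(0,1)$ and $p\in(4,\infty)$.
\begin{itemize}
\item $A\lesssim B$ means $A\leqslant CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. In this section, constants depend only on $s$ and $p$ unless we say otherwise.
\item $B_r(x)$ is a disc, $B_r\triangleq B_r(0)$, and $\langle y\rangle\triangleq(1+|y|^2)^{1/2}$.
\item $\partial_\xi\triangleq\xi\cdot\nabla$, $\ \cQ\triangleq\nabla\Delta^{-1}\Div$ and $C^{s-1}\triangleq B^{s-1}_{\infty,\infty}$.
\item $\chi_n\triangleq\chi(\cdot/n)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near $0$, and $\phi_\EE$ is a standard mollifier supported in $B_\EE$.
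\item $\lambda(r)\triangleq\max\{1,\log(e/r)\}$. This function is non-increasing, and $r\lambda(r)$ is non-decreasing.
\end{itemize}
If $v\in L^p$ is divergence-free, $1<a\leqslant q<\infty$ and $\|\omega\|_{L^a\cap L^\infty}\leqslant1$, then \cite[Chapter 7]{BCD}
\begin{equation}\label{LL}
\|\nabla v\|_{L^q}\leqslant C_a\,q,\qquad|v(x)-v(y)|\leqslant C_a|x-y|\,\lambda(|x-y|).
\end{equation}

\subsection{Functional toolbox}
For $f\in L^p_{\rm loc}$, scalar or vector-valued, set
\[
[f]\triangleq\sup_{r>0}r^{-s}\Big(\fint_{B_r}|f|^p\Big)^{1/p},\qquad
[f]_x\triangleq\inf_{c}\,[f(x+\cdot)-c],\qquad
N_r(f)\triangleq\big\|\langle y\rangle^{-3}f(ry)\big\|_{L^p(dy)} .
\]
The seminorm $[f]_x$ measures H\"older regularity at the point $x$. If $x$ is a Lebesgue point of $f$, only the constant $c=f(x)$ can give a finite value. We shall use four elementary facts:
\begin{align}
&[f]\approx\sup_{r>0}r^{-s}N_r(f),\label{P1}\\
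&[f{\bf1}_{\{|z|\geqslant r\}}]\lesssim r^{-2}\|f\|_{L^p}\qquad(0<r\leqslant1),\label{P2}\\
&|f(x)-f(y)|\lesssim|x-y|^s\big([f]_x+[f]_y\big)\qquad\hbox{at Lebesgue points},\label{P3}\\
&[\phi_\EE*f]_x\lesssim[f]_x .\label{P4}
\end{align}
The first follows by cutting the plane into dyadic annuli, and the second from $s+2/p<2$. For the third, compare both values with the mean of $f$ on $B_{|x-y|}(x)$. It shows that $\sup_x[f]_x$ is equivalent to the H\"older seminorm of $f$. For the last one, take $x=0$, $c=0$ and $f_\EE=\phi_\EE*f$. Then $|f_\EE|+\EE|\nabla f_\EE|\lesssim\EE^s[f]$ on $B_\EE$, and $\|f_\EE\|_{L^p(B_r)}\leqslant\|f\|_{L^p(B_{2r})}$ for $r\geqslant\EE$. Hence $[f_\EE-f_\EE(0)]\lesssim[f]$.

\begin{lemma}\label{CZ}
Let $R=\partial_i\partial_j\Delta^{-1}$ and $f\in L^p$. Then $[Rf]_x\lesssim[f]_x$ for every $x$.
\end{lemma}
\begin{proof}
Take $x=0$ and suppose first that $[f]<\infty$. Away from the origin, the kernel $k$ of $R$ satisfies $|k(y)|+|y||\nabla k(y)|\lesssim|y|^{-2}$. So $c'=\int k(-y)f(y)\,dy$ converges absolutely, and for $z\in B_r$,
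\[
|Rf(z)-c'|\lesssim|R(f{\bf1}_{B_{2r}})(z)|+\int_{|y|<2r}\frac{|f(y)|}{|y|^2}\,dy+r\int_{|y|\geqslant2r}\frac{|f(y)|}{|y|^3}\,dy .
\]
Since $R$ is bounded on $L^p$, the $L^p$ mean of the first term on $B_r$ is $\lesssim r^s[f]$. Summing over dyadic annuli gives the same bound for the two integrals, because $0<s<1$. Thus $[Rf]_0\lesssim[f]$. In general, apply this to $f-c\chi_n$ to get
\[
[Rf]_0\lesssim[f-c]+|c|\big([1-\chi_n]+[R\chi_n]_0\big).
\]
By scaling, the last term is $O(n^{-s})$.
\end{proof}

\subsection{Vortex patch formalism}
Let $v\in W^{1,p}$ be divergence-free with bounded vorticity, and let $\rho$ be Lipschitz. Regularity along a vector field $X$ is usually measured by
\[
\|X\|_{\omega,\rho}\triangleq\|X\|_{C^s}+\|\Div(\omega X)\|_{C^{s-1}}+\|X\cdot\nabla\rho\|_{C^s}.
\]
We shall work instead with a quantity attached to one point $x$ and one constant vector $\xi$:
\begin{equation}\label{defE}
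E(x,\xi)\triangleq|\xi|+[\partial_\xi v]_x+[\partial_\xi\rho]_x .
\end{equation}

\begin{lemma}\label{dictionary}
For $X\in C^s$ one has $\|X\|_{\omega,\rho}\approx\|X\|_{C^s}+\sup_xE(x,X(x))$. The constants also depend on a bound for $\|\omega\|_{L^p\cap L^\infty}+\|\nabla\rho\|_{L^\infty}$.
\end{lemma}
\begin{proof}
Let $W\triangleq\nabla^\perp\Delta^{-1}\Div(\omega X)$. For $\xi=X(x)$ we have $\partial_\xi v-W=\nabla^\perp\Delta^{-1}\Div\big(\omega(\xi-X)\big)$, so Lemma \ref{CZ} gives
\begin{equation}\label{freeze}
[\partial_\xi v-W]_x+[\partial_\xi\rho-X\cdot\nabla\rho]_x\lesssim[X]_x .
\end{equation}
By \eqref{P3}, up to a multiple of $\|X\|_{C^s}$, the quantity $\sup_xE(x,X(x))$ is therefore equivalent to the sum of the H\"older seminorms of $W$ and $X\cdot\nabla\rho$. Moreover $\|W\|_{L^p}+\|X\cdot\nabla\rho\|_{L^\infty}\lesssim\|X\|_{L^\infty}$. Since $\Div W=0$ and $\curl W=\Div(\omega X)$, we conclude by the standard elliptic bounds
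\[
\|\curl W\|_{C^{s-1}}\lesssim\|W\|_{C^s}\lesssim\|W\|_{L^p}+\|\curl W\|_{C^{s-1}} .\qedhere
\]
\end{proof}

\subsection{Smoothing effect at the diffusion length}
We recall the interior estimate for the heat equation with a bounded drift. If $w$ is smooth and $\partial_\tau w+B\cdot\nabla w-\Delta w=F$ on $[0,1]\times B_2$, with $|B|\leqslant3$, then
\begin{equation}\label{interior}
\|w(1)\|_{W^{1,\infty}(B_1)}\lesssim\|w\|_{L^p([0,1]\times B_2)}+\|F\|_{L^p([0,1]\times B_2)} .
\end{equation}
This is the local $W^{2,1}_p$ estimate \cite[Chapter VII]{Lieberman}, followed by the parabolic Sobolev embedding \cite[Chapter II, Lemma 3.3]{LSU}, which applies since $p>4$.

\begin{lemma}\label{TD}
Let $\kappa\geqslant0$, $\mu>0$ and $\ell=\sqrt{\kappa/\mu}$. Let $b,f,F$ be smooth on $[0,t]\times\RR^2$ and bounded together with their derivatives. Assume that
\[
\partial_\tau f+b\cdot\nabla f-\kappa\Delta f=F,\qquad\Div b=0,\qquad|b(\tau,z)|\leqslant\mu(|z|+\ell).
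\]
\begin{enumerate}
\item[(i)] For all $\tau\in[0,t]$ and all $r>0$ with $r\geqslant\ell$,
\[
N_r(f(\tau))\leqslant e^{C\mu\tau}N_r(f(0))+\int_0^\tau e^{C\mu(\tau-\tau')}N_r(F(\tau'))\,d\tau' .
\]
\item[(ii)] If $\kappa>0$ and $\mu t\geqslant1$, then
\[
\|f(t)\|_{L^\infty(B_\ell)}+\ell\,\|\nabla f(t)\|_{L^\infty(B_\ell)}\lesssim\sup_{[0,t]}\big(N_\ell(f)+\mu^{-1}N_\ell(F)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $N_r(f)^p=\int|f|^p\varphi\,dz$ with $\varphi=r^{-2}\langle z/r\rangle^{-3p}$. This weight satisfies $|\nabla\varphi|\lesssim\varphi/(r+|z|)$ and $|\Delta\varphi|\lesssim\varphi/r^2$. Hence $|b\cdot\nabla\varphi|+\kappa|\Delta\varphi|\lesssim\mu\varphi$ when $r\geqslant\ell$. Integrating the inequality $(\partial_\tau+b\cdot\nabla-\kappa\Delta)|f|^p\leqslant p|f|^{p-1}|F|$ against $\varphi$, we get $\frac{d}{d\tau}N_r(f)\leqslant C\mu N_r(f)+N_r(F)$.

(ii) Apply \eqref{interior} to $w(\tau,y)=f\big(t-(1-\tau)/\mu,\ell y\big)$. Its diffusivity is $1$, its source is $F/\mu$, and its drift $b/(\mu\ell)$ is bounded by $|y|+1$.
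\end{proof}

\section{Inviscid and conductive cases}\label{proofs}
\subsection{General statement and consequence}

\begin{theorem}\label{general}
Let $s\in(0,1)$, $m\in(0,1]$ and $1<a\leqslant p<\infty$ with $p>4$. Let $\Sigma_0\subset\RR^2$ be compact. Consider a divergence-free $v_0\in L^p$ with $\omega_0\in L^a\cap L^\infty$, and $\rho_0\in W^{1,a}\cap W^{1,\infty}$. Assume that, for some $K,\beta>0$,
\begin{enumerate}
\item[(H1)] $|\nabla\rho_0|\leqslant K\delta^m$ almost everywhere;
\item[(H2)] for each $x\notin\Sigma_0$ there is a vector field $X$ with $|X(x)|=1$ and $\|X\|_{\omega_0,\rho_0}\leqslant K\delta(x)^{-\beta}$.
\end{enumerate}
Then there are $T,C>0$ such that, for every $\kappa\in[0,1]$, the system \eqref{B} has a unique solution with
\[
v\in L^\infty([0,T];L^p),\qquad\omega,\ \rho,\ \nabla\rho\in L^\infty([0,T];L^a\cap L^\infty),
\]
and these norms are at most $C$. For every $t\in[0,T]$ the following holds.
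\begin{enumerate}
\item[(i)] Almost everywhere outside $\Sigma_t=\Psi(t,\Sigma_0)$,
\[
|\nabla v(t)|\leqslant C\lambda\big(d(\cdot,\Sigma_t)\big),\qquad|\nabla\rho(t)|\leqslant C\big(d(\cdot,\Sigma_t)+\kappa t\big)^{m/4}.
\]
\item[(ii)] Let $h\in(0,1]$, and let $X_0$ vanish on $\{\delta<h\}$, with $\|X_0\|_{\omega_0,\rho_0}<\infty$. Then the field defined by $X_t\circ\Psi(t)=\partial_{X_0}\Psi(t)$ satisfies
\[
\|X_t\|_{\omega(t),\rho(t)}\leqslant Ch^{-6}\|X_0\|_{\omega_0,\rho_0},\qquad|X_t\circ\Psi(t)|\geqslant C^{-1}h|X_0|,
\]
and $\Psi(t)$ maps the integral curves of $X_0$ to integral curves of $X_t$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
With our reading of the Biot--Savart law, which is automatic when $a<2$, this contains the general inviscid statement \cite[Theorem 3.1]{HHZ}. The hypothesis made there on $\rho_0$ near $\Sigma_0$ gives (H1), and normalizing the fields of the admissible family gives (H2). Part (i) propagates the flatness of the density. The co-normal bounds and the admissibility of the transported family follow from (ii), from the flow estimates \eqref{flow} and \eqref{bilip} below, and from the identities $\Div X_t=(\Div X_0)\circ\Psi(t)^{-1}$ and $\partial_X\omega=\Div(\omega X)-\omega\Div X$.
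\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The velocity of the patch belongs to $L^p$ for every $p>2$, and (H1) holds with $m=s$. For (H2), take $f_0$ from \eqref{patch} and put
\[
X^1=\nabla^\perp f_0,\qquad X^2=\min\{1,d(\cdot,\partial\Omega_0)\}\,\vec e_1 .
\]
The field $\omega_0X^1=\nabla^\perp(f_0{\bf1}_{\Omega_0})$ is divergence-free, and $\omega_0X^2$ is Lipschitz. So both norms $\|X^i\|_{\omega_0,\rho_0}$ are finite. Let $\beta=1+\alpha/s$ and let $c'>0$ be small. If $d(x,\partial\Omega_0)\leqslant c'\delta(x)^\beta$, then \eqref{patch} at a nearest boundary point and the H\"older continuity of $\nabla f_0$ give $|X^1(x)|\gtrsim\delta(x)^\alpha\geqslant\delta(x)^\beta$. Otherwise $|X^2(x)|\geqslant c'\delta(x)^\beta$. Thus (H2) holds with one of the fields $X^i/|X^i(x)|$, and Theorem \ref{general} applies.

It remains to consider the boundary, which is $\Psi(t,\partial\Omega_0)$ since $\Psi(t)$ is a homeomorphism. Given a compact arc of $\partial\Omega_0\setminus\Sigma_0$, choose $\zeta\in C_c^\infty(\RR^2\setminus\Sigma_0)$ equal to $1$ near this arc, and let $X_0=\nabla^\perp(\zeta f_0)$. As above, $\|X_0\|_{\omega_0,\rho_0}<\infty$. This field is tangent to the arc and does not vanish on it, so the arc has a parametrization with $\Gamma'=X_0(\Gamma)$. By (ii), $\Gamma_t=\Psi(t,\Gamma)$ satisfies $\Gamma_t'=X_t(\Gamma_t)$. Hence $\Gamma_t$ is bounded in $C^{1+s}$ and $|\Gamma_t'|$ is bounded below, uniformly in $t$ and $\kappa$.
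\end{proof}

\subsection{A priori estimates}\label{apriori}
In this subsection $\kappa\in(0,1]$, the data are in $C_c^\infty$, and $(v,\rho)$ is a solution that belongs to $C([0,\infty);H^k)$ for every $k$. We write $E_t$ for the quantity \eqref{defE} at time $t$. Here $\delta:\RR^2\to(0,1]$ may be any $1$-Lipschitz function. We assume that
\begin{gather}
\|v_0\|_{L^p}+\|\omega_0\|_{L^a\cap L^\infty}+\|\rho_0\|_{W^{1,a}\cap W^{1,\infty}}\leqslant K,\label{A1}\\
|\nabla\rho_0(x)|\leqslant K\delta(x)^m,\qquad\min_{|\xi|=1}E_0(x,\xi)\leqslant K\delta(x)^{-\beta}\qquad(x\in\RR^2).\label{A2}
\end{gather}

\begin{proposition}\label{key}
There are $T,L,C>0$, depending only on $s,p,a,m,\beta,K$, such that for all $t\in[0,T]$ and $x,\xi_0\in\RR^2$,
\begin{align}
\|v(t)\|_{L^p}+\|\omega(t)\|_{L^a\cap L^\infty}+\|\rho(t)\|_{W^{1,a}\cap W^{1,\infty}}&\leqslant C,\label{K1}\\
|\nabla\rho(t,\Psi(t,x))|&\leqslant C\big(\delta(x)+\sqrt{\kappa t}\,\big)^{m/2},\label{K2}\\
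E_t\big(\Psi(t,x),\partial_{\xi_0}\Psi(t,x)\big)&\leqslant C\delta(x)^{-5}E_0(x,\xi_0),\label{K3}\\
|\nabla v(t,\Psi(t,x))|&\leqslant L\,\lambda(\delta(x)).\label{K4}
\end{align}
\end{proposition}

\begin{proof}
We argue by continuity. Suppose that, on $[0,T]$,
\begin{equation}\label{boot}
\|\omega(t)\|_{L^a\cap L^\infty}\leqslant2K\quad\hbox{and \eqref{K4} holds,}\qquad\hbox{where }L\geqslant1\hbox{ and }LT\leqslant\eta .
\end{equation}
The small number $\eta\leqslant1$ and all the constants below depend only on $s,p,a,m,\beta,K$. In particular they do not depend on $L$.

\smallskip
$\bullet$ {\it Step 1: the moving frame.}
By \eqref{LL}, the distance $r(t)$ between two trajectories satisfies $|\frac{d}{dt}\lambda(r)|\leqslant C\lambda(r)$. For small $\eta$ this gives
\begin{equation}\label{flow}
\tfrac12\lambda(|x-y|)\leqslant\lambda\big(|\Psi(t,x)-\Psi(t,y)|\big)\leqslant2\lambda(|x-y|).
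\end{equation}
Fix $x$ and set
\[
h=\delta(x),\qquad\Lambda=L\lambda(h),\qquad r_0=(h/4)^2,\qquad\gamma(\tau)=\Psi(\tau,x).
\]
We use the coordinate $z$ centred at $\gamma(\tau)$. The material derivative becomes
\[
D=\partial_\tau+b\cdot\nabla,\qquad b(\tau,z)=v(\tau,\gamma(\tau)+z)-v(\tau,\gamma(\tau)).
\]
If $|\Psi(\tau,y)-\gamma(\tau)|\leqslant r_0$, then $\lambda(|x-y|)\geqslant\frac12\lambda(r_0)\geqslant\lambda(h/2)$ by \eqref{flow}. So $|x-y|\leqslant h/2$ and $\delta(y)\geqslant h/2$. It follows from \eqref{boot} that
\begin{equation}\label{near}
|\nabla b|\leqslant2\Lambda\quad\hbox{on }B_{r_0}.
\end{equation}
By \eqref{LL} we also have $|b|\leqslant C|z|\lambda(|z|)$ everywhere. Together with \eqref{near} and $\lambda(r_0)\lesssim\lambda(h)$, this gives $|b|\leqslant C\Lambda|z|$. By itself, it gives $|b|\leqslant C\lambda(\ell)(|z|+\ell)$ for every $\ell>0$. Therefore
\begin{equation}\label{drift}
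|b(\tau,z)|\leqslant C_0L\,\lambda(\max\{h,\ell\})\,(|z|+\ell)\qquad\hbox{for all }\ell\geqslant0 .
\end{equation}
Given $t\in(0,T]$, the intermediate value theorem provides $\ell\in(0,\sqrt{\kappa t})$ such that
\begin{equation}\label{length}
\mu\triangleq\frac{\kappa}{\ell^2}=\frac1t+C_0L\,\lambda(H),\qquad H\triangleq\max\{h,\ell\}\leqslant1 .
\end{equation}
Both parts of Lemma \ref{TD} apply on $[0,t]$ with these values of $\mu$ and $\ell$.

\smallskip
$\bullet$ {\it Step 2: gradient of the density.}
The function $f=\rho-\rho_0(x)$ solves $Df=\kappa\Delta f$. By \eqref{A2} we have $|f(0,z)|\leqslant K|z|(h+|z|)^m$, so that $N_\ell(f(0))\leqslant C\ell H^m$. Lemma \ref{TD} yields, for small $\eta$,
\[
|\nabla\rho(t,\gamma(t))|\leqslant Ce^{C\mu t}H^m\leqslant C(e/H)^{C\eta}H^m\leqslant CH^{m/2}.
\]
This is \eqref{K2}, and it shows that $\|\nabla\rho\|_{L^\infty}\leqslant C$. The source term in the equation for $\nabla\rho$ is then bounded in $L^a$ by $\|\nabla v\|_{L^a}\|\nabla\rho\|_{L^\infty}\leqslant C$. Hence $\|\nabla\rho\|_{L^a}\leqslant C$, and the vorticity equation gives
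\begin{equation}\label{improve}
\|\omega(t)\|_{L^a\cap L^\infty}\leqslant K+C\eta\leqslant\tfrac32K .
\end{equation}
The Lebesgue norms of $\rho$ do not increase. Finally, $\partial_tv=(\Id-\cQ)(\rho\vec e_2-v\cdot\nabla v)$ and $W^{1,p}\subset L^\infty$ give $\|\partial_tv\|_{L^p}\leqslant C(1+\|v\|_{L^p})$. This proves \eqref{K1}.

\smallskip
$\bullet$ {\it Step 3: co-normal regularity.}
Let $\xi(\tau)=\partial_{\xi_0}\Psi(\tau,x)$. Then $\dot\xi=\partial_\xi v(\tau,\gamma)$, so $|\dot\xi|\leqslant\Lambda|\xi|$. Define, as functions of $(\tau,z)$,
\[
u=\partial_\xi v-\dot\xi,\qquad g=\partial_\xi\rho-\partial_{\xi_0}\rho_0(x).
\]
Since $u(\tau,0)=0$, we have $E_\tau(\gamma,\xi)=|\xi|+[u]+[g]_0$. We write $E_0$ for $E_0(x,\xi_0)$.

Incompressibility gives $\Div\partial_\xi(v\cdot\nabla v)=2\Div(u\cdot\nabla v)$, and hence $\nabla\partial_\xi\pi=\cQ(\partial_\xi\rho\,\vec e_2-2u\cdot\nabla v)$. Applying $\partial_\xi$ to \eqref{B} and using \eqref{comm}, we find
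\begin{align}
Dg-\kappa\Delta g&=-u\cdot\nabla\rho,\label{eqg}\\
Du&=(\Id-\cQ)(\partial_\xi\rho\,\vec e_2)+(2\cQ-\Id)(u\cdot\nabla v)-\ddot\xi .\label{equ}
\end{align}
Let $C_1\geqslant1$ be larger than $C_0$ times the constant in Lemma \ref{TD}(i), and put
\[
Y(t)=\sup_{\tau\leqslant t}e^{-C_1\Lambda\tau}[u(\tau)].
\]
This is finite because the solution is smooth.

We first estimate $g$ at a time $t$, with $\mu$ and $\ell$ as in \eqref{length}. Note that $1\leqslant\mu\leqslant1/t+C_0\Lambda$. Let $S=e^{C_1\Lambda t}(E_0+Y(t))$. We have $[g(0)]\leqslant E_0$ and $[u\cdot\nabla\rho]\leqslant C[u]$. So \eqref{eqg}, \eqref{P1} and Lemma \ref{TD}(i) give
\[
N_r(g(\tau))+N_r\big((u\cdot\nabla\rho)(\tau)\big)\leqslant CSr^s\qquad(\tau\leqslant t,\ r\geqslant\ell).
\]
Lemma \ref{TD}(ii) then gives $|g(t,0)|\leqslant CS\ell^s$, and $|\nabla g(t)|\leqslant CS\ell^{s-1}$ on $B_\ell$. Consequently the $L^p$ mean of $g(t)-g(t,0)$ on $B_r$ is at most $CSr^s$, both for $r\geqslant\ell$ and for $r\leqslant\ell$. In other words,
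\begin{equation}\label{estg}
[g(t)]_0\leqslant Ce^{C_1\Lambda t}\big(E_0+Y(t)\big).
\end{equation}

We turn to $u$. The function $Du$ vanishes at $z=0$, so $[Du]=[Du]_0$, and this seminorm does not see the constant $\ddot\xi$. By \eqref{equ} and Lemma \ref{CZ},
\[
[Du]\leqslant C\big([g]_0+[u\cdot\nabla v]\big).
\]
For the last term we use \eqref{near} on $B_{r_0}$, and \eqref{P2} and \eqref{LL} outside:
\[
[u\cdot\nabla v]\leqslant2\Lambda[u]+Cr_0^{-2}\big(|\xi|\,\|\nabla v\|_{L^{2p}}^2+|\dot\xi|\,\|\nabla v\|_{L^p}\big)\leqslant C\Lambda\big([u]+h^{-4}|\xi|\big).
\]
Now apply Lemma \ref{TD}(i) to $u$, with zero diffusivity and $\mu=C_0\Lambda$. This is allowed by \eqref{drift} with $\ell=0$. In view of \eqref{estg} and $|\xi|\leqslant e^{\Lambda\tau}E_0$, we obtain
\[
Y(t)\leqslant CE_0+C\Lambda\int_0^t\big(Y(\tau)+h^{-4}E_0\big)\,d\tau .
\]
Gronwall's lemma and \eqref{estg} give $E_t(\gamma,\xi)\leqslant Ce^{C\Lambda t}h^{-4}E_0$. Since $e^{C\Lambda t}\leqslant(e/h)^{C\eta}$, this proves \eqref{K3} for small $\eta$.

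\smallskip
$\bullet$ {\it Step 4: gradient of the velocity.}
Let $\xi_0$ be a unit vector that achieves the minimum in \eqref{A2}. Then $|\xi(t)|\geqslant e^{-\Lambda t}\geqslant h/e$. By \eqref{K3}, the unit vector $\nu=\xi(t)/|\xi(t)|$ satisfies $[\partial_\nu v(t)]_{\gamma}\leqslant Ch^{-\beta-6}$. For any $r>0$, the divergence theorem and $|b|\leqslant C|z|\lambda(|z|)$ give
\[
|\partial_\nu v(t,\gamma)|\leqslant\Big|\fint_{B_r}\partial_\nu b\,\Big|+Cr^sh^{-\beta-6}\leqslant C\lambda(r)+Cr^sh^{-\beta-6}.
\]
The choice $r=h^{(\beta+6)/s}$ yields $|\partial_\nu v(t,\gamma)|\leqslant C\lambda(h)$. In the basis $(\nu,\nu^\perp)$, the other two entries of $\nabla v$ are determined by $\Div v=0$ and $\curl v=\omega$. Hence
\begin{equation}\label{close}
|\nabla v(t,\gamma(t))|\leqslant C_*\lambda(h),
\end{equation}
where $C_*\geqslant1$ does not depend on $L$. At $t=0$ this argument uses only \eqref{A1} and \eqref{A2}.

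Choose $L=2C_*$ and $T=\eta/L$. Then \eqref{improve} and \eqref{close} strictly improve \eqref{boot} on any interval $[0,T']\subset[0,T]$ where it holds. Both $\|\omega(t)\|_{L^a\cap L^\infty}$ and $\sup_x|\nabla v(t,\Psi(t,x))|/\lambda(\delta(x))$ are continuous in $t$, so \eqref{boot} holds on all of $[0,T]$.
\end{proof}

To pass from vectors to vector fields, we compare two trajectories. From \eqref{drift} with $\ell=0$ we get, after decreasing $\eta$,
\begin{equation}\label{bilip}
C^{-1}\delta(x)|x-y|\leqslant|\Psi(t,x)-\Psi(t,y)|\leqslant C\delta(x)^{-1}|x-y| .
\end{equation}

\begin{proposition}\label{two}
Let $X_0$ be continuous and vanish on $\{\delta<h\}$, where $h\in(0,1]$. Set $\cE(x)\triangleq E_0(x,X_0(x))+[X_0]_x$ and $X_t\circ\Psi(t)=\partial_{X_0}\Psi(t)$. If $\eta$ is small enough, then for $t\leqslant T$ and all $x,y$,
\[
|X_t(\Psi(t,x))-X_t(\Psi(t,y))|\leqslant Ch^{-6}|\Psi(t,x)-\Psi(t,y)|^s\big(\cE(x)+\cE(y)\big).
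\]
\end{proposition}
\begin{proof}
We may assume that $\delta(x)\geqslant h$ and $y\neq x$. Let $\gamma_1,\gamma_2$ be the trajectories of $x,y$, and put
\[
\xi_i=X_\tau(\gamma_i),\qquad r=|\gamma_1-\gamma_2|,\qquad\Lambda=L\lambda(h),\qquad M=\cE(x)+\cE(y).
\]
Let $A(\tau)$ be the mean of the Jacobian matrix of $v$ on $B_r(\gamma_1)\subset B_{2r}(\gamma_2)$. By \eqref{drift} we have $|\dot r|\leqslant C\Lambda r$ and, using the divergence theorem, $|A|\leqslant C\Lambda$. Since $\dot\xi_i=\partial_{\xi_i}v(\tau,\gamma_i)$, the estimate \eqref{K3} gives
\[
|\dot\xi_i-A\xi_i|\leqslant Ch^{-5}r^sM,\qquad i=1,2 .
\]
If $\delta(y)<h$, the case $i=2$ is trivial because $\xi_2=0$. Initially $|\xi_1-\xi_2|\leqslant Cr^sM$, by \eqref{P3}. Gronwall's lemma now gives $|\xi_1-\xi_2|(t)\leqslant Ce^{C\Lambda t}h^{-5}r(t)^sM$, and $e^{C\Lambda t}\leqslant e/h$ for small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{existence}
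\ding{202} {\it Approximate data.}
For $\EE\in(0,1)$ put
\[
\delta_\EE=\max\{\delta,\EE\},\qquad\kappa_\EE=\max\{\kappa,\EE\},\qquad(\tilde v,\tilde\rho)=\phi_\EE*(v_0,\rho_0).
\]
Write $\tilde v=\nabla^\perp\psi$. Let $P_n$ be the affine function for which $\psi-P_n$ and its gradient have mean zero on $B_n$, and set
\[
v_0^\EE=\nabla^\perp\big(\chi_n(\psi-P_n)\big),\qquad\rho_0^\EE=\chi_n\tilde\rho .
\]
Poincar\'e's inequality gives $\|v_0^\EE\|_{L^p}\lesssim\|v_0\|_{L^p}$ and $\|\nabla v_0^\EE\|_{L^a}\lesssim\|\nabla v_0\|_{L^a}$. It also shows that $\nabla v_0^\EE\to\nabla\tilde v$ in $W^{2,p}$ as $n\to\infty$. By the Gagliardo--Nirenberg inequality, we can thus fix $n$ so that $(v_0^\EE,\rho_0^\EE)$ lies within $\EE$ of $(\tilde v,\tilde\rho)$ in $W^{2,\infty}$.

These $C_c^\infty$ data satisfy \eqref{A1} uniformly in $\EE$, and $|\nabla\rho_0^\EE|\lesssim\delta_\EE^m$ by (H1). By \eqref{P4} and the boundedness of $v_0$ and $\rho_0$,
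\begin{equation}\label{Eeps}
E_0^\EE(x,\xi)\lesssim\min\big\{E_0(x,\xi),\ \EE^{-2}|\xi|\big\}.
\end{equation}
Together with (H2) and Lemma \ref{dictionary}, this gives \eqref{A2} for the weight $\delta_\EE$ and the exponent $\max\{\beta,2\}$, with a constant independent of $\EE$.

\smallskip
\ding{203} {\it Existence.}
For a positive conductivity and data in $H^k$, where $k>2$ is an integer, the system has a unique solution in $C([0,\infty);H^k)$ \cite{Chae}. Let $(v^\EE,\rho^\EE)$ be the solution with the above data and conductivity $\kappa_\EE$. Propositions \ref{key} and \ref{two} apply to it, with constants independent of $\EE$ and $\kappa$.

By \eqref{K1}, $(v^\EE,\rho^\EE)$ is bounded in $L^\infty([0,T];W^{1,p})$, and its time derivative is bounded in $L^\infty([0,T];W^{-1,p})$. Along a sequence $\EE\to0$ it therefore converges locally uniformly on $[0,T]\times\RR^2$, and its gradient converges weakly in $L^p$ at each time. The limit $(v,\rho)$ solves \eqref{B} and satisfies \eqref{K1}. The velocities are uniformly log-Lipschitz, so the flows $\Psi^\EE$ and their inverses converge locally uniformly as well.

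\smallskip
\ding{204} {\it Proof of} (i) {\it and} (ii).
Let $d_\EE$ be the distance from $\Psi^\EE(t,x)$ to $\Psi^\EE(t,\Sigma_0)$. Taking the supremum over $y\in\Sigma_0$ in \eqref{flow}, we get $\frac12\lambda(\delta(x))\leqslant\lambda(d_\EE)\leqslant2\lambda(\delta(x))$. Hence $\lambda(\delta_\EE(x))\leqslant2\lambda(d_\EE)$ and $\delta_\EE(x)\leqslant\EE+\sqrt{e\,d_\EE}$. Inserting this in \eqref{K4} and \eqref{K2} and passing to the weak limit, we obtain (i).

Let $X_0$ be as in (ii). It vanishes on $\{\delta_\EE<h\}$. By \eqref{K3}, Proposition \ref{two}, \eqref{Eeps} and Lemma \ref{dictionary},
\[
\|X_t^\EE\|_{\omega^\EE(t),\rho^\EE(t)}\lesssim h^{-6}\sup_x\big(E_0(x,X_0(x))+[X_0]_x\big)\lesssim h^{-6}\|X_0\|_{\omega_0,\rho_0}.
\]
By \eqref{bilip}, $|X_t^\EE\circ\Psi^\EE|\gtrsim h|X_0|$, and $\nabla\Psi^\EE$ is locally bounded outside $\Sigma_0$, uniformly in $\EE$. So $\partial_{X_0}\Psi^\EE$ converges weakly to $\partial_{X_0}\Psi$, and Ascoli's theorem shows that $X_t^\EE\to X_t$ locally uniformly. We can then pass to the limit in $\omega^\EE X_t^\EE$, in $X_t^\EE\cdot\nabla\rho^\EE$, and in the equation $\Psi^\EE(t,\Gamma)'=X_t^\EE(\Psi^\EE(t,\Gamma))$, which holds for any integral curve $\Gamma$ of $X_0$. This proves (ii).

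\smallskip
\ding{205} {\it Uniqueness.}
We use Yudovich's argument \cite{Yud} in $L^p$. Let $(w,\theta)=(v_1-v_2,\rho_1-\rho_2)$ be the difference of two solutions with the same data. Since $\cQ(v_1\cdot\nabla w)=\cQ(w\cdot\nabla v_1)$, we have
\begin{align*}
(\partial_t+v_1\cdot\nabla)w&=(\Id-\cQ)(\theta\vec e_2-w\cdot\nabla v_2)+\cQ(w\cdot\nabla v_1),\\
(\partial_t+v_1\cdot\nabla-\kappa\Delta)\theta&=-w\cdot\nabla\rho_2 .
\end{align*}
Both $w$ and $\theta$ are bounded in $W^{1,p}$, which justifies the $L^p$ estimates. For $k\geqslant2$, H\"older's inequality and \eqref{LL} give
\[
\|w\cdot\nabla v_i\|_{L^p}\leqslant\|\nabla v_i\|_{L^{kp}}\|w\|_{L^\infty}^{1/k}\|w\|_{L^p}^{1-1/k}\leqslant Ck\|w\|_{L^p}^{1-1/k}.
\]
So the bounded function $Z=\|w\|_{L^p}+\|\theta\|_{L^p}$ satisfies $Z(t)\leqslant Ck\int_0^tZ^{1-1/k}$, with $C$ independent of $k$. Hence $Z(t)\leqslant(Ct)^k$. Letting $k\to\infty$ gives $Z=0$ on $[0,1/C)$, and we iterate. \qed

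\appendix
\section{Co-normal regularity in Besov spaces}\label{besov}
Let $\|X\|^{\sigma,q}_{\omega,\rho}$ be defined like $\|X\|_{\omega,\rho}$, with $B^{\sigma}_{q,\infty}$ and $B^{\sigma-1}_{q,\infty}$ in place of $C^s$ and $C^{s-1}$. Our estimates are pointwise in $x$, so we may take their $L^q$ norm instead of their supremum.

\begin{proposition}\label{propB}
In the setting of Theorem \ref{general}, let $q<\infty$ and $2/q<\sigma<\sigma'<1$. After decreasing $T$, one has, uniformly in $\kappa\in[0,1]$ and for every $X_0$ that vanishes on $\{\delta<h\}$,
\[
\|X_t\|^{\sigma,q}_{\omega(t),\rho(t)}\leqslant Ch^{-6}\|X_0\|^{\sigma',q}_{\omega_0,\rho_0},\qquad
\|\Div X_t\|_{B^\sigma_{q,\infty}}\leqslant Ch^{-1}\|\Div X_0\|_{B^{\sigma'}_{q,\infty}} .
\]
\end{proposition}
\begin{proof}
In this proof all brackets are taken with the exponent $\sigma$. The proofs of \eqref{K3} and Proposition \ref{two} use only \eqref{K1} and \eqref{K4}, so they remain valid for a smaller $T$.

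Following \cite{Hajlasz}, call $G\geqslant0$ a {\it gradient} of a continuous function $f$ if $|f(x)-f(y)|\leqslant|x-y|^\sigma(G(x)+G(y))$ for all $x,y$. We need three standard facts; compare \cite{DS}.

(1) By \eqref{P3}, $x\mapsto C[f]_x$ is a gradient of $f$.

(2) If $G$ is a gradient of $f$, then $\|f\|_{B^\sigma_{q,\infty}}\lesssim\|f\|_{L^q}+\|G\|_{L^q}$ and $\|[f]_x\|_{L^q(dx)}\lesssim\|G\|_{L^q}$. The first bound follows from the description of Besov spaces by differences. For the second, fix $k\in(2/\sigma,q)$. For $y\in B_r(x)$, telescoping the means of $f$ gives
\[
\Big|f(y)-\fint_{B_{2r}(x)}f\Big|\lesssim r^\sigma\fint_{B_{2r}(x)}G+\sum_{j\geqslant0}(2^{-j}r)^\sigma\fint_{B_{2^{-j}r}(y)}G\lesssim r^\sigma\Big(\fint_{B_{2r}(x)}G^k\Big)^{1/k}.
\]
So $[f]_x^k$ is bounded by a multiple of the maximal function of $G^k$, and we apply the maximal theorem in $L^{q/k}$.

(3) Every $f\in B^{\sigma'}_{q,\infty}$ has a gradient with $\|G\|_{L^q}\lesssim\|f\|_{B^{\sigma'}_{q,\infty}}$, namely
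\[
G(x)=C\sum_{j\in\mathbb Z}2^{j\sigma}\fint_{B_{2^{-j}}(x)}|f-f(x)| .
\]
Indeed, the $j$-th term has $L^q$ norm $\lesssim2^{j\sigma}\min\{1,2^{-j\sigma'}\}\|f\|_{B^{\sigma'}_{q,\infty}}$.

Let $W$ be as in Lemma \ref{dictionary}. Since $\|W\|_{L^q}\lesssim\|X\|_{L^q}$, the norm $\|X\|^{\sigma,q}_{\omega,\rho}$ is equivalent to the norm of $(X,W,X\cdot\nabla\rho)$ in $B^\sigma_{q,\infty}$, and likewise for $\sigma'$. Hence (3), (2) and \eqref{freeze} give $\|\cE\|_{L^q}\lesssim\|X_0\|^{\sigma',q}_{\omega_0,\rho_0}$. By \eqref{Eeps}, the same bound holds for the approximate data.

For the approximate solutions, Proposition \ref{two} says that $Ch^{-6}\cE\circ\Psi^{-1}$ is a gradient of $X_t$, and \eqref{K3} says that $E_t(\cdot,X_t)\leqslant Ch^{-5}\cE\circ\Psi^{-1}$. The flow preserves Lebesgue measure. By (2) and \eqref{freeze}, the function $x\mapsto[(X_t,W_t,X_t\cdot\nabla\rho)]_x$ therefore has $L^q$ norm $\lesssim h^{-6}\|\cE\|_{L^q}$. Now (1) and (2) give the first estimate. If $G$ is a gradient of $\Div X_0$, then $Ch^{-1}G\circ\Psi^{-1}$ is a gradient of $\Div X_t$ by \eqref{bilip}, which gives the second. Both estimates pass to the limit as in Section \ref{existence}.
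\end{proof}

In \cite[Theorem 4.1]{HHZ} the fields are given in $B^{s}_{q,\infty}$ with $2/q<s-2\epsilon$, and they are propagated with an index that stays in $[s-2\epsilon,s-\epsilon]$. Since $B^s_{q,\infty}\subset C^{s-2/q}$, Theorem \ref{general} applies to these data with the exponent $s-2/q$ and with $m=1$. Proposition \ref{propB} with $\sigma'=s$ and $\sigma=s-\epsilon$ then gives the remaining conclusions of that theorem, as in Remark \ref{compare}.

\end{document}
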